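# Optimal Pricing of Divisible Resources for Budget-Constrained Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** Divisible resources are often sold through markets in which each user sends a single number. When the $n$ users have private budgets, Caragiannis and Voudouris showed that no such market has liquid price of anarchy below $2-1/n$. Whether this bound is attainable was left open: the best known ratios are $2$ in general and $1.529$ for two users. In this paper, we attain $2-1/n$ for every $n$. Our mechanism allocates in proportion to the signals and charges each user a unit price equal to the reciprocal of the sum of the other signals. Its unique equilibrium solves a convex program with modified valuations. The efficiency guarantee extends to the pure equilibria of markets with many resources and arbitrary continuous monotone valuations. We also narrow the range for the Bayesian liquid price of anarchy of the Kelly mechanism from $[2,\,2.618]$ to $[2.02,\,2.21]$.

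## 1. Introduction

A market for bandwidth or computing capacity should be easy to bid in, and it should remain efficient when bidders are strategic. Budgets make this difficult, since the operator cannot distinguish a user who wants little from one who can pay little. In this paper, we determine exactly how much efficiency must be lost as a result.

**Markets with scalar signals.** The standard design is the Kelly mechanism [1], in which users pay their signals and receive proportional shares. Without budgets, its equilibria achieve $3/4$ of the optimal welfare [2], and other payment rules achieve full efficiency [3], [4], [5].

**Markets with budgets.** With budgets, the accepted benchmark is *liquid welfare*, in which each user's value is capped at its budget [6], [7]. Caragiannis and Voudouris [8] proved that every $n$-user mechanism loses a factor of at least $2-1/n$ against this benchmark, and that the Kelly mechanism loses exactly $2$. For two users they obtained $1.529$, against a lower bound of $1.5$. The optimal ratio was thus left open for every $n\ge2$.

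**Contributions of this paper.** We close this gap with a mechanism that we call *reciprocal pricing* ($\mathsf{RP}$).

Our equilibrium characterization follows the work of Chen, Ren, Ren and Wierman on demand response in colocation data centers [9], which builds on [10]. There, tenants bid one parameter, and the operator's pricing rule makes the equilibrium the solution of a convex program with *modified costs*. The efficiency loss is then read from the modified marginal costs. We give a similar characterization for a market with budgets. We keep the modified marginal value of the Kelly mechanism, and choose a pricing rule under which each user pays its marginal price on every unit. A budget then enters the program as a cap on the marginal value, and the multiplier of the program bounds the loss.

We prove the following.

1. $\mathsf{RP}$ has a unique equilibrium, and its liquid price of anarchy is exactly $2-1/n$, which is optimal (§4).
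2. The payment rule matters. Concave mechanisms in which users pay their signals cannot do better than $2-O(1/n^2)$ (§4).
3. The bound $2-1/n$ holds for any number of resources, even if valuations have complementarities (§5).

These results concern pure equilibria under complete information. In §6 we apply modified marginal values to Bayes–Nash equilibria of the Kelly mechanism. There we improve both known bounds, but we do not determine the exact constant.

## 2. Problem Formulation

We use the model of [8]. An operator divides one unit of a resource among $n\ge2$ users. User $i$ has a private valuation $v_i:[0,1]\to\mathbb R_{\ge0}$ and a private budget $c_i\in[0,\infty]$. As in [8], we allow $v_i(0)>0$.

**Assumption 1.** Each $v_i$ is nondecreasing, concave and differentiable.

Each user sends a signal $s_i\ge0$, receives a share $x_i=g_i(\mathbf s)$, and pays $p_i(\mathbf s)\ge0$. A *mechanism* must satisfy the following conditions.

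- It is anonymous, and the shares sum to one when $\mathbf s\ne\mathbf 0$.
- A user who sends zero receives nothing and pays nothing.
- When $\mathbf s_{-i}\ne\mathbf 0$, both $g_i$ and $p_i$ are strictly increasing and differentiable in $s_i$.

The payoff of user $i$ is $v_i(x_i)-p_i$ if $p_i\le c_i$, and $-\infty$ otherwise. Outside §6, *equilibrium* means pure Nash equilibrium.

The liquid welfare of an allocation is
$$\mathrm{LW}(\mathbf x)=\sum_i\min\{v_i(x_i),c_i\},$$
and $\mathrm{LW}^*$ denotes its maximum. The *liquid price of anarchy* (LPoA) of a mechanism is the supremum of $\mathrm{LW}^*/\mathrm{LW}(\mathbf x)$ over all instances and all equilibrium allocations $\mathbf x$.

Our target is the following lower bound.

**Theorem 1** (Caragiannis and Voudouris [8])**.** *Consider an $n$-user mechanism that has an equilibrium when all users have $v_i(x)=x$ and $c_i=\infty$. Its LPoA is at least $2-1/n$.*

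Existence of an equilibrium requires some competition. The next assumption provides it. It is not needed for the efficiency bounds.

**Assumption 2.** At least two users have both a positive budget and a strictly increasing valuation.

## 3. Pricing a Single Resource

### 3.1 An overview of RP

The mechanism operates as follows.

1. Each user $i$ sends a signal $s_i\ge0$. Let $S=\sum_js_j$ and $S_{-i}=S-s_i$.
2. If $S>0$, user $i$ receives $x_i=s_i/S$.
3. If $S_{-i}>0$, user $i$ is charged the unit price $\lambda_i=1/S_{-i}$. Its payment is
$$p_i=\lambda_ix_i=\frac1{S_{-i}}-\frac1S. \tag{1}$$
4. If $S_{-i}=0$, user $i$ pays $s_i$.

These rules satisfy all the conditions of §2. Step 4 ensures that a profile with exactly one positive signal is never an equilibrium, since the sender would rather halve its signal.

### 3.2 Discussion

Fix the other signals, with $S_{-i}>0$. By varying $s_i$, user $i$ can buy any share in $[0,1)$ at the fixed unit price $\lambda_i$. A strategic user therefore behaves as a price taker. Writing $\mu=1/S$, the prices satisfy
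$$\lambda_i(1-x_i)=\mu . \tag{2}$$

Marginal prices in the Kelly mechanism satisfy the same relation, with $\mu$ equal to the total payment. However, a Kelly user pays only $\mu$ per unit, whereas under $\mathsf{RP}$ it pays $\mu/(1-x_i)$. Equilibrium payments are a lower bound on liquid welfare, so this additional revenue improves the guarantee.

The unusual feature of $\mathsf{RP}$ is that a user's price *falls* as the other signals grow. A signal is a claim on the resource and is not denominated in money.

## 4. Efficiency Analysis of RP

We first characterize the equilibrium and then bound its loss. All proofs are in the appendix.

### 4.1 Market Equilibrium Characterization

Define the *modified valuation*
$$\hat v_i(x)=\int_0^x(1-t)\min\Big\{v_i'(t),\frac{c_i}{t}\Big\}\,dt .$$
The factor $1-t$ reflects (2), and the cap $c_i/t$ reflects the budget.

**Theorem 2.** *Under Assumptions 1 and 2, $\mathsf{RP}$ has a unique equilibrium. Its allocation is the unique solution of*
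$$\max\ \sum_i\hat v_i(x_i)\qquad\text{s.t.}\quad\sum_ix_i=1,\quad\mathbf x\ge0. \tag{3}$$
*The equilibrium signals are $s_i=x_i/\mu$, where $\mu>0$ is the multiplier of the supply constraint.*

### 4.2 Bounding Efficiency Loss

The multiplier $\mu$ links the efficiency loss to the revenue.

**Lemma 3.** *Under Assumption 1, every equilibrium of $\mathsf{RP}$ with $\mathbf s\neq\mathbf 0$ satisfies*
$$\mathrm{LW}^*-\mathrm{LW}(\mathbf x)\ \le\ \mu\ \le\ \Big(1-\frac1n\Big)\sum_ip_i\ \le\ \Big(1-\frac1n\Big)\mathrm{LW}(\mathbf x).$$

This gives our main result.

**Theorem 4.** *For every $n\ge2$, the LPoA of $\mathsf{RP}$ is exactly $2-1/n$. By Theorem 1, this is optimal.*

The improvement costs no welfare relative to the Kelly mechanism when budgets are absent. In that case, (3) is the program that characterizes the Kelly allocation [2], [11].

**Corollary 5.** *Under Assumptions 1 and 2, if all budgets are infinite, the equilibrium of $\mathsf{RP}$ achieves at least $3/4$ of the optimal social welfare.*

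Next, we ask whether a different allocation rule alone could have given Theorem 4. Call a mechanism *concave pay-your-signal* if $g_i$ is concave in $s_i$, and $p_i=s_i$ whenever at least two signals are positive. For $n=2$, the best LPoA in this class is $1.792$ [8]. Extending that argument to $n$ users gives the following.

**Proposition 6.** *Every concave pay-your-signal mechanism has LPoA at least*
$$2-\frac{3}{4(n-1)(2n-1)}\ >\ 2-\frac1n .$$

### 4.3 Discussion

Table I compares Theorem 4 with the previous bounds.

| Users | Lower bound [8] | Previous upper bound [8] | $\mathsf{RP}$ |
|---|---|---|---|
| $n=2$ | $3/2$ | $1.529$ | $3/2$ |
| $n\ge3$ | $2-1/n$ | $2$ | $2-1/n$ |

*Table I. Liquid price of anarchy for one resource.*

The rule (1) does not depend on $n$, so one mechanism is optimal for all market sizes. As in [8], the guarantee applies to exact equilibria. We make no claim about approximate equilibria or about the convergence of bidding dynamics.

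## 5. Pricing Multiple Resources

### 5.1 Problem Formulation

Now suppose there are $m$ resources, each in unit supply. User $i$ has a valuation $v_i:[0,1]^m\to\mathbb R_{\ge0}$ and a single budget $c_i$ for its total payment. The operator runs $\mathsf{RP}$ separately on each resource, and liquid welfare is defined as before.

**Assumption 3.** Each $v_i$ is continuous and nondecreasing.

This allows complements, such as links along a network path, and requires neither concavity nor subadditivity.

### 5.2 Efficiency Analysis

**Theorem 7.** *Under Assumption 3, every equilibrium satisfies $\mathrm{LW}^*\le(2-1/n)\,\mathrm{LW}(\mathbf x)$.*

Assumption 3 alone does not guarantee that an equilibrium exists. The following conditions do.

**Proposition 8.** *Suppose that Assumption 3 holds, all valuations are concave, and all budgets are positive. Suppose also that, for each resource, at least two valuations are strictly increasing in that resource. Then an equilibrium exists.*

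## 6. The Kelly Mechanism under Incomplete Information

Under $\mathsf{RP}$, a user who is uncertain about the other signals is also uncertain about its payment. The Kelly mechanism has no such risk, so it is natural to ask whether its ratio of $2$ survives incomplete information.

### 6.1 Problem Formulation

We use the single-resource model of [12]. The types $t_i=(v_i,c_i)$ are independent. Valuations are nonnegative, nondecreasing and concave, and need not be differentiable. User $i$ pays its bid $b_i(t_i)\in[0,c_i]$ and receives $b_i/\sum_jb_j$, or nothing if $b_i=0$. In a Bayes–Nash equilibrium, the bid of each type maximizes its expected payoff over $[0,c_i]$.

The liquid welfare of an allocation rule $\mathbf x(\mathbf t)$ is
$$\sum_i\mathbb E\Big[\min\big\{\mathbb E[v_i(x_i)\mid t_i],\,c_i\big\}\Big].$$
The Bayesian LPoA is the worst ratio between the supremum of this quantity over allocation rules and its value at an equilibrium. The best previous bounds we know of are $2$ from below [12] and $2.618$ from above [13].

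### 6.2 Bounding Efficiency Loss

**Theorem 9.** *The Bayesian LPoA of the Kelly mechanism is at least $673/333>2.02$ and at most $(3+\sqrt2)/2<2.21$.*

Thus incomplete information strictly worsens the guarantee of the Kelly mechanism, but by less than $0.21$.

## 7. Related Work

Our work connects the study of liquid welfare with the design of scalar-signal markets.

Liquid welfare was introduced in [6] and [7]. For the Kelly mechanism, [12] proved an upper bound of $2.78$, which [13] improved to $2.618$. The latter covers subadditive valuations over many resources, and both coarse correlated and Bayes–Nash equilibria. Theorem 7 gives a better ratio for more valuations, but only for pure equilibria. Theorem 9 improves the Bayes–Nash bound for one resource and concave valuations.

The closest work is [8], which supplies our model and lower bound. The affine instances in our tightness proofs and the differential inequality behind Proposition 6 are adapted from it. Treating users separately according to whether their value exceeds their budget is also standard in [8], [12] and [13].

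Without budgets, improvements on the Kelly mechanism have come from changing the allocation rule [14], the payment rule [3], [4], [5], or both while keeping a uniform price [15]. The characterization of equilibria by a modified objective goes back to [11] and [2]. It was developed for supply functions in [10], and for an operator with an outside option in [9]. Letting the other participants determine a user's price is a classical device in Nash implementation [16], [17]. To our knowledge, the rule (1) and its optimality for liquid welfare are new.

## 8. Conclusion

We showed that the optimal liquid price of anarchy for allocating divisible resources among $n$ users is $2-1/n$. It is attained by proportional allocation with reciprocal prices. Under incomplete information, both the exact ratio of the Kelly mechanism and the best ratio attainable with scalar signals remain open.

## References

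[1] F. Kelly. Charging and rate control for elastic traffic. *European Transactions on Telecommunications*, 1997.

[2] R. Johari and J. N. Tsitsiklis. Efficiency loss in a network resource allocation game. *Mathematics of Operations Research*, 2004.

[3] R. Maheswaran and T. Başar. Efficient signal proportional allocation (ESPA) mechanisms: Decentralized social welfare maximization for divisible resources. *IEEE JSAC*, 2006.

[4] S. Yang and B. Hajek. VCG-Kelly mechanisms for allocation of divisible goods. *IEEE JSAC*, 2007.

[5] R. Johari and J. N. Tsitsiklis. Efficiency of scalar-parameterized mechanisms. *Operations Research*, 2009.

[6] S. Dobzinski and R. Paes Leme. Efficiency guarantees in auctions with budgets. *ICALP*, 2014.

[7] V. Syrgkanis and É. Tardos. Composable and efficient mechanisms. *STOC*, 2013.

[8] I. Caragiannis and A. A. Voudouris. The efficiency of resource allocation mechanisms for budget-constrained users. *EC*, 2018. arXiv:1707.03551.

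[9] N. Chen, X. Ren, S. Ren, and A. Wierman. Greening multi-tenant data center demand response. arXiv:1504.07308, 2015.

[10] R. Johari and J. N. Tsitsiklis. Parameterized supply function bidding: Equilibrium and efficiency. *Operations Research*, 2011.

[11] B. Hajek and G. Gopalakrishnan. Do greedy autonomous systems make for a sensible Internet? Conference on Stochastic Networks, 2002.

[12] I. Caragiannis and A. A. Voudouris. Welfare guarantees for proportional allocations. *Theory of Computing Systems*, 2016. arXiv:1402.3447.

[13] G. Christodoulou, A. Sgouritsa, and B. Tang. On the efficiency of the proportional allocation mechanism for divisible resources. *Theory of Computing Systems*, 2016.

[14] S. Sanghavi and B. Hajek. Optimal allocation of a divisible good to strategic buyers. *CDC*, 2004.

[15] I. Caragiannis, D. Fotakis, and S. Skoulakis. A unified framework for uniform-price resource allocation mechanisms. arXiv:2606.06151, 2026.

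[16] L. Hurwicz. Outcome functions yielding Walrasian and Lindahl allocations at Nash equilibrium points. *Review of Economic Studies*, 1979.

[17] D. Schmeidler. Walrasian analysis via strategic outcome functions. *Econometrica*, 1980.

## Appendix A. Equilibria of RP

### A.1 Proof of Theorem 2

Let $\varphi_i(t)=(1-t)\min\{v_i'(t),c_i/t\}$ on $(0,1]$. Set $\varphi_i(0)=v_i'(0)$ if $c_i>0$, and $\varphi_i(0)=0$ otherwise. Then $\varphi_i$ is continuous and nonincreasing, it is strictly decreasing where positive, and $\varphi_i(1)=0$.

For $\mu>0$, let $D_i(\mu)\in[0,1)$ be the solution of $\varphi_i(t)=\mu$ if $\mu<\varphi_i(0)$, and zero otherwise. Equivalently, $D_i(\mu)$ is the unique maximizer of $\hat v_i(t)-\mu t$ on $[0,1]$.

*Step 1: Every equilibrium has at least two positive signals.* Profiles with one positive signal were excluded in §3.1. At $\mathbf s=\mathbf 0$, a user from Assumption 2 gains by sending a small positive signal.

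*Step 2: A profile with at least two positive signals is an equilibrium if and only if $x_i=D_i(1/S)$ for all $i$.* User $i$ maximizes the concave function $v_i(x)-\lambda_ix$ over $x\in[0,1)$, subject to $\lambda_ix\le c_i$. A share $x_i>0$ is optimal exactly when one of the following holds:

- $\lambda_ix_i<c_i$ and $v_i'(x_i)=\lambda_i$;
- $\lambda_ix_i=c_i$ and $v_i'(x_i)\ge\lambda_i$.

Together these say that $\min\{v_i'(x_i),c_i/x_i\}=\lambda_i$. By (2), this is $\varphi_i(x_i)=\mu$. The share $x_i=0$ is optimal exactly when $c_i=0$ or $v_i'(0)\le\lambda_i=\mu$, that is, when $\varphi_i(0)\le\mu$.

*Step 3: Exactly one $\mu>0$ satisfies $\sum_iD_i(\mu)=1$.* The sum is continuous, strictly decreasing where positive, and zero for large $\mu$. The two users from Assumption 2 have $\varphi_i>0$ on $[0,1)$, so for each of them $D_i(\mu)\to1$ as $\mu\to0$. The claim follows.

For this $\mu$, put $x_i=D_i(\mu)$ and $s_i=x_i/\mu$. Every $x_i$ is below one, so at least two signals are positive. By Steps 1 and 2, this is the unique equilibrium. Each $x_i$ uniquely maximizes $\hat v_i(t)-\mu t$, so $\mathbf x$ is the unique solution of (3), with multiplier $\mu$. ∎

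### A.2 Proof of Proposition 8

Let $\bar v=\max_iv_i(1,\dots,1)$ and fix $K>n\bar v$. Consider triples
$$(\mathbf x,\boldsymbol\lambda,\boldsymbol\mu)\in[0,1]^{nm}\times[0,2K]^{nm}\times[0,K]^m .$$
Map each triple to the set of $(\mathbf x',\boldsymbol\lambda',\boldsymbol\mu')$ such that
$$\begin{aligned}
x_i'&\in\arg\max\{v_i(y)-\lambda_i\cdot y:\ y\in[0,1]^m,\ \lambda_i\cdot y\le c_i\},\\
\lambda_{ir}'&=\min\{2K,\ \mu_r+\lambda_{ir}x_{ir}\},\\
\mu_r'&=\text{the projection of }\ \mu_r+\textstyle\sum_ix_{ir}-1\ \text{ onto }[0,K].
\end{aligned}$$
Since $c_i>0$, the budget sets vary continuously with $\lambda_i$. Berge's theorem shows that the map is upper hemicontinuous with nonempty compact values, and concavity makes these values convex. By Kakutani's theorem, it has a fixed point.

At a fixed point, comparison with $y=0$ gives $\lambda_{ir}x_{ir}\le\bar v$. The cap $2K$ is therefore inactive, and $\lambda_{ir}(1-x_{ir})=\mu_r$. We now exclude both boundary values of $\mu_r$.

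- If $\mu_r=K$, then $\lambda_{ir}\ge K$ for all $i$. Hence $\sum_ix_{ir}\le n\bar v/K<1$, which gives $\mu_r'<K$.
- If $\mu_r=0$, then every user has $x_{ir}=1$ or $\lambda_{ir}=0$. A user whose valuation is strictly increasing in $r$ has $x_{ir}=1$ in both cases. Hence $\sum_ix_{ir}\ge2$, which gives $\mu_r'>0$.

So $0<\mu_r<K$. It follows that $\sum_ix_{ir}=1$ and that all $x_{ir}<1$. The signals $s_{ir}=x_{ir}/\mu_r$ produce the allocation $\mathbf x$ and the prices $\boldsymbol\lambda$. Any deviation of user $i$ buys a bundle in $[0,1)^m$ at prices $\lambda_i$, so no deviation is profitable. ∎

## Appendix B. Efficiency under Complete Information

### B.1 Proof of Lemma 3 and Theorem 7

We work with $m$ resources under Assumption 3. Lemma 3 is the case $m=1$.

Fix an equilibrium. Let $p_i$ be the total payment of user $i$, and let $\ell_i=\min\{v_i(x_i),c_i\}$. Sending only zeros yields a nonnegative payoff, so
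$$p_i\le\ell_i . \tag{4}$$

No resource has exactly one positive signal, since its sender could halve it. Call a resource *contested* if it has at least two positive signals, and *idle* otherwise. For a contested resource $r$, let $\mu_r$ be the reciprocal of its total signal. For an idle resource, let $\mu_r=0$.

*Step 1: Revenue.* By (2) and the convexity of $x/(1-x)$, a contested resource raises
$$\sum_i\lambda_{ir}x_{ir}=\mu_r\sum_i\frac{x_{ir}}{1-x_{ir}}\ \ge\ \mu_r\,\frac n{n-1}.$$
Summing over resources gives
$$\sum_r\mu_r\le\Big(1-\frac1n\Big)\sum_ip_i. \tag{5}$$

*Step 2: For every user $i$ and every bundle $z\in[0,1]^m$,*
$$\min\{v_i(z),c_i\}\le\ell_i+\sum_r\mu_rz_r. \tag{6}$$

Write $M=\sum_r\mu_rz_r$ and suppose that (6) fails. Then $\ell_i<c_i$, so $\ell_i=v_i(x_i)$. Using (4), we obtain
$$c_i>p_i+M\qquad\text{and}\qquad v_i(z)>v_i(x_i)+M. \tag{7}$$

Let user $i$ deviate by buying $(1-\varepsilon)z_r$ of each contested resource and sending the signal $\varepsilon$ on each idle resource. On a contested resource,
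$$\lambda_{ir}z_r=\lambda_{ir}(1-x_{ir})z_r+\lambda_{ir}x_{ir}z_r\le\mu_rz_r+\lambda_{ir}x_{ir}.$$
The deviation therefore costs at most $p_i+M+m\varepsilon$, and its value is at least $v_i((1-\varepsilon)z)$. By (7) and continuity, it is affordable and strictly profitable for small $\varepsilon>0$. This contradiction proves (6).

*Step 3.* Apply (6) to the bundles of an optimal allocation and sum over users. With (5) and (4), this gives
$$\mathrm{LW}^*-\mathrm{LW}(\mathbf x)\le\sum_r\mu_r\le\Big(1-\frac1n\Big)\sum_ip_i\le\Big(1-\frac1n\Big)\mathrm{LW}(\mathbf x).\qquad∎$$

### B.2 Proof of Theorem 4

The upper bound is Theorem 7 with $m=1$.

For tightness, let $v_1(x)=x$ and $c_1=\infty$. For $i\ge2$, let $v_i(x)=1/n+x$ and $c_i=1/n$. If every user sends $1/(n-1)$, then all shares are $1/n$ and all unit prices are $1$. Every user is within budget and is indifferent among its affordable shares, so this is an equilibrium. Its liquid welfare is $1$. Giving the whole resource to user 1 yields $1+(n-1)/n$. ∎

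### B.3 Proof of Corollary 5

Let $R=\sum_ip_i$, and let user $j$ have the highest unit price. Without budgets, optimality of $x_i$ and continuity give $v_i(z)\le v_i(x_i)+\lambda_i(z-x_i)$ for all $z\in[0,1]$. The welfare loss is therefore at most $\lambda_j-R$.

Since $\lambda_i\ge\mu=\lambda_j(1-x_j)$ for all $i$,
$$R\ge\lambda_j\big(x_j+(1-x_j)^2\big)\ge\tfrac34\lambda_j .$$
So the loss is at most $R/3$. By (4), this is at most one third of the equilibrium welfare. ∎

### B.4 Proof of Proposition 6

Suppose the LPoA is $\rho=1+\sigma<2$. Put $N=n-1$ and $G(y)=g_1(y,1,\dots,1)$. Then $G(0)=0$ and $G(1)=1/n$. Also $G'>0$, since $G$ is concave and strictly increasing.

Fix $y\in(0,1]$. Give user 1 the valuation $x/G'(y)$ and an infinite budget. Give every other user the valuation $1+Kx$ and budget $1$. Payoffs are concave in the own signal, so $(y,1,\dots,1)$ is an equilibrium for large $K$. Its liquid welfare is $N+G(y)/G'(y)$, while $\mathrm{LW}^*\ge N+1/G'(y)$. Hence
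$$\sigma NG'(y)+\rho\,G(y)\ge1. \tag{8}$$

Concavity gives $G'(1)\le1/n$, so (8) at $y=1$ yields $\sigma\ge1-1/n\ge1/2$.

Now let $t=\rho/(\sigma N)$. Multiplying (8) by $e^{ty}$ and integrating over $[0,1]$ gives $1/n\ge(1-e^{-t})/\rho$. The bound $\coth u\le1/u+u/3$ implies $1/(1-e^{-t})\le1/t+1/2+t/12$. Therefore
$$n\le\sigma N+\frac{1+\sigma}2+\frac{(1+\sigma)^2}{12\sigma N}.$$
Since $(1+\sigma)^2/\sigma\le9/2$ on $[1/2,1]$, we get $(1-\sigma)(N+\tfrac12)\le3/(8N)$. This is the stated bound. ∎

## Appendix C. Proof of Theorem 9

### C.1 The lower bound

Consider three users.

- User 1 has valuation $1+13x$ and budget $1$. It bids $1$.
- User 2 has an infinite budget. With probability $1/2$, its valuation is $25x/16$ and it bids $1/4$. Otherwise its valuation and its bid are zero.
- User 3 has valuation $10x/9$ and an infinite budget. It bids $0$.

Each expected payoff is concave in the own bid. At the stated bids, the expected marginal values of bidding for user 1, the high type of user 2, and user 3 are, respectively,
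$$\tfrac12\cdot13\cdot\tfrac4{25}>1,\qquad\tfrac{25}{16}\cdot\tfrac{16}{25}=1,\qquad\tfrac{10}9\big(\tfrac12+\tfrac25\big)=1 .$$
User 1 is at its budget, so this is a Bayes–Nash equilibrium. Its liquid welfare is $1+5/32=333/288$.

Giving the resource to user 2 when its type is high, and to user 3 otherwise, yields $1+25/32+5/9=673/288$. ∎

### C.2 The upper bound

Let $\sigma=(1+\sqrt2)/2$ and $k=1+1/\sigma=2\sqrt2-1$. We begin with an algebraic fact.

**Lemma 10.** *For each $\beta\in[0,1/4]$ there is $\tau\in[0,1-\beta]$ such that, for all $w>\beta$,*
$$k\Big(1-\frac\beta w\Big)\le1-\beta-\tau+\Big(1-\frac\beta w\Big)\Big(w+\frac\tau w\Big). \tag{9}$$

*Proof.* After multiplication by $w^2$, (9) reads
$$Q(w):=w^3+(1-2\beta-\tau-k)w^2+(\tau+k\beta)w-\tau\beta\ge0 .$$
We consider two ranges of $\beta$.

First, let $\beta\in[2/9,1/4]$ and take $\tau=0$. By the AM–GM inequality, it suffices that $2\sqrt{k\beta}\ge k-1+2\beta$. The difference of the two sides is concave in $\beta$. It is positive at both endpoints, where the comparisons are $1.274\ldots>1.272\ldots$ and $1.352\ldots>1.328\ldots$.

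Second, let $\beta\in[0,2/9]$, and write $\beta=y(1-y)$ with $y\in[2/3,1]$. Take
$$\tau=\frac{y^2-k\beta}{2y-1}.$$
Then $\tau\ge0$, because $y\ge2(1-y)$ and $k<2$. Also $\tau\le y\le1-\beta$, because $k\ge1$. Put $w_0=\tau(1-y)/y$. Comparing coefficients gives
$$Q(w)=(w-y)^2(w-w_0)+\big(2y^2-(k+1)y+1\big)w^2 .$$
The last bracket equals $(\sqrt2y-1)^2$, so $Q(w)\ge0$ for $w\ge w_0$. If $\beta<w<w_0$, then $\tau/w>y/(1-y)\ge2>k$, and (9) follows directly from $\tau\le1-\beta$. ∎

The next lemma bounds the loss of a single type.

**Lemma 11.** *Let $v\ge0$ be concave and nondecreasing, and let $B\ge0$ be a random variable with finite mean. Suppose that $b$ maximizes $\mathbb E\,v\big(\tfrac{y}{y+B}\big)-y$ over $y\in[0,c]$, where $0/0=0$. Put $x=b/(b+B)$ and $V=\mathbb E\,v(x)$. Then, for every $z\in[0,1]$,*
$$\min\{v(z),c\}\le(1+\sigma)\min\{V,c\}-\sigma b+\sigma z\,\mathbb EB. \tag{10}$$

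*Proof.* Comparison with the zero bid gives $b\le\min\{V,c\}$. So (10) is immediate unless $V<\min\{v(z),c\}$, which we now assume.

Then $z>0$, $b<c$ and $v(1)>v(0)$. Moreover, $w:=b+B$ is positive almost surely. Otherwise we would have $b=0$ and $\Pr(B=0)>0$, and a small positive bid would be profitable.

Rescale money so that $v(z)=z$, and let $\beta=b/z$. Concavity gives $v(t)\ge t$ on $[0,z]$. It remains to show that
$$z\le(1+\sigma)V-\sigma b+\sigma z\,\mathbb EB. \tag{11}$$

*Case 1: $\beta\le1/4$.* Raising the bid slightly is feasible and unprofitable. Fatou's lemma therefore bounds the modified marginal value:
$$\mathbb E\Big[\frac{(1-x)\,v'_+(x)}{w}\Big]\le1. \tag{12}$$
Here $v'_+$ is the right derivative, and we set $v'_+(1)=0$.

Take $\tau$ from Lemma 10. We claim that, almost surely,
$$k\big(z-v(x)\big)\le z(1-\beta-\tau)+z(1-x)\Big(w+\frac{\tau\,v'_+(x)}w\Big). \tag{13}$$
If $x\ge z$, the left side is nonpositive and the right side is nonnegative.

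If $x<z$, then $w>\beta$, because $x=z\beta/w$. Let $\gamma=(z-v(x))/(z-x)$, so that $0\le\gamma\le\min\{1,v'_+(x)\}$. The left side of (13) equals $\gamma zk(1-\beta/w)$. Multiplying (9) by $\gamma z$ and using $1-\beta/w\le1-x$ proves (13).

Now take expectations in (13). Using $(1-x)w=B$ and (12), we get
$$k(z-V)\le z-b+z\,\mathbb EB .$$
Multiplying by $\sigma$ and using $\sigma k=1+\sigma$ gives (11).

*Case 2: $\beta>1/4$.* Lowering the bid to $(1-\varepsilon)b$ multiplies the share by $\theta=(1-\varepsilon)/(1-\varepsilon x)$, and $v(\theta x)\ge\theta v(x)$. This deviation is unprofitable, so letting $\varepsilon\to0$ gives $b\le\mathbb E[(1-x)v(x)]$. Equivalently,
$$V-b\ge\mathbb E[x\,v(x)] .$$
To obtain (11), it therefore suffices to prove the pointwise bound
$$z-v(x)\le\sigma\big(x\,v(x)+zB\big).$$

This is clear if $x\ge z$. Otherwise write $x=z\xi$ with $0<\xi<1$. We have $v(x)\ge x$, $B=\beta(1-z\xi)/\xi$, and $\beta>1/4\ge\xi(1-\xi)$. Hence
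$$\begin{aligned}
\frac{x\,v(x)+zB}{z}&\ge z\xi^2+(1-\xi)(1-z\xi)\\
&=(1-z)(1-\xi)+z\big(\xi^2+(1-\xi)^2\big)\ \ge\ \frac{1-\xi}\sigma .
\end{aligned}$$
The last step uses $\sigma\ge1$ and the identity
$$\xi^2+(1-\xi)^2-\frac{1-\xi}{\sigma}=\big(1-\sqrt2(1-\xi)\big)^2 .$$
Since $z-v(x)\le z(1-\xi)$, the pointwise bound follows. ∎

To finish the proof of Theorem 9, fix a Bayes–Nash equilibrium. We may assume that its liquid welfare $\mathrm{LW}$ is finite. Let $R=\sum_i\mathbb E\,b_i$, so that $R\le\mathrm{LW}$.

Let $\mathbf z(\mathbf t)$ be any allocation rule, and put $\bar z_i=\mathbb E[z_i\mid t_i]$. Jensen's inequality gives $\mathbb E[v_i(z_i)\mid t_i]\le v_i(\bar z_i)$. By independence, every type of user $i$ faces the same distribution of $B=\sum_{j\ne i}b_j$, and $\mathbb EB\le R$.

Apply Lemma 11 to each type with $z=\bar z_i$, take expectations, and sum over users. Since $\sum_i\mathbb E\,\bar z_i\le1$, the liquid welfare of $\mathbf z$ is at most
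$$(1+\sigma)\,\mathrm{LW}-\sigma R+\sigma R\sum_i\mathbb E\,\bar z_i\ \le\ \frac{3+\sqrt2}{2}\,\mathrm{LW}.\qquad∎$$
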